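# Correlated preprocessing noise in finite-size quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent trusted bit flips were recently found, numerically, to improve the finite-size Rényi key rate of BB84 only for orders $\alpha\lesssim1.4$. We analyze trusted noise with arbitrary correlations. At $\alpha=1$ we prove that correlations never help: independent flips are optimal for every block length and every quantum bit error rate (QBER). For every $\alpha\in(1,\infty]$, in contrast, correlations strictly increase the tolerable QBER. The optimal tolerance never falls below $10.69\%$. It equals this value for the min-entropy, where independent flips reach only $7.58\%$. We also derive a closed-form key length that is secure against general attacks. At distance $\Delta$ from the $12.41\%$ threshold, the block length it requires scales as $\Delta^{-3}\ln(1/\epsilon)$, and flipping a fixed number of bits almost halves it.

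## I. Introduction

In quantum key distribution, a legitimate user may gain by corrupting his own raw key. For BB84 [1], flipping each bit independently raises the asymptotic QBER threshold from $11\%$ [2] to $p_*\simeq12.41\%$ [3,4]. If the parties also announce the syndromes of a repetition code, the threshold exceeds $12.9\%$ [5,6].

At finite block size, privacy amplification is conveniently quantified by sandwiched Rényi entropies [7]. General attacks can be treated by entropy accumulation and conic optimization [8,9], and analytic Rényi bounds with independent flips are known in the device-independent setting [10]. The work closest to ours is that of Staffieri, D'Ambruoso, Scala and Lupo [11], who optimized the Rényi rate of BB84 with independent flips under collective attacks. They found numerically that the advantage of noise disappears near $\alpha=1.4$, proved that it is absent at $\alpha=\infty$, and computed the tolerable QBER as a function of the block size. They left correlated noise and general attacks open.

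In this work we address both questions analytically. First, we prove that independent flips are optimal at $\alpha=1$. Second, we show that they give a strictly suboptimal tolerance at every higher order, and we determine the optimal tolerance at $\alpha=\infty$. Third, we give a key length against general attacks. Finally, we find how the tolerable QBER approaches $p_*$ with the block size.

Our noise models have precedents in other roles. Parities of raw bits appear in Ref. [12], and joint flips of a block in Ref. [6]. Fixing the number of flips follows the idea of constant-composition coding, which improves secrecy exponents against quantum side information [13].

## II. Methodology

Logarithms are natural and lengths are in nats unless stated otherwise. The binary entropy is $h$, and
$$g(x)=\ln2-h\Big(\frac{1-x}{2}\Big)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}.$$
For a QBER $p\in(0,1/2)$, a flipping probability $q\in[0,1/2]$ and an order $\alpha\in(1,\infty]$, we put
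$$c=1-2p,\quad t=2\sqrt{p(1-p)},\quad \eta=1-2q,\quad s=q+\eta p,\quad \gamma=\frac{\alpha-1}{\alpha},\quad \beta=\frac1{1+\gamma}.$$

### A. Protocol model (BB84 with correlated local randomization)

We use the entanglement-based representation with ideal qubit measurements [14].

1. Eve distributes an arbitrary state of $N=m+n$ qubit pairs.
2. Alice and Bob measure a uniformly random set of $n$ pairs in the $\mathbb X$ basis. They abort if more than $np$ outcomes disagree.
3. They measure the other $m$ pairs in the $\mathbb Z$ basis. Bob obtains the string $Z$ and Alice obtains $Z\oplus u$.
4. Bob privately draws $F\in\{0,1\}^m$ from a distribution $\mu$ and sets $Y=Z\oplus F$.
5. Bob sends a syndrome and a verification tag, of total length $\lambda_{\rm EC}$.
6. Both hash their strings to a key of length $\ell$.

Independent flips correspond to the Bernoulli product distribution $\mu_q$. *Fixed-weight noise* is uniform on the strings with exactly $qm$ ones.

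### B. Secret-key rate and Rényi-divergence formulation

Let $\pi(e)$ be the probability of the phase-error pattern $e\in\{0,1\}^m$, and let $|\sqrt\pi\rangle=\sum_e\sqrt{\pi(e)}|e\rangle$. With $\mathsf X,\mathsf Z$ the Pauli operators, define
$$\rho(\pi,\mu)=\sum_F\mu(F)\,\mathsf Z^F|\sqrt\pi\rangle\langle\sqrt\pi|\mathsf Z^F,\qquad 
G_\alpha(\pi,\mu)=\inf_\sigma\big\|\sigma^{-\gamma/2}\rho(\pi,\mu)\,\sigma^{-\gamma/2}\big\|_\alpha ,$$
where $\sigma$ runs over diagonal states. Appendix A shows that the optimized sandwiched conditional entropy obeys
$$\tilde H^\uparrow_\alpha(Y|E)\ge m\ln2-\gamma^{-1}\ln G_\alpha(\pi,\mu),\tag{1}$$
with equality for the attack with independent bit and phase errors.

For collective attacks with QBER $p$, $\pi$ is the Bernoulli product distribution $w_p$. We set $I_\alpha(p,\mu)=\gamma^{-1}\ln G_\alpha(w_p,\mu)$ and $I_1(p,\mu)=D(\rho(w_p,\mu)\|w_p)$. If the noise is applied to many blocks and reconciliation is ideal, the Rényi rate is
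$$r_\alpha(p,\mu)=\frac1m\big[m\ln2-I_\alpha(p,\mu)-H(F\oplus u)\big],\qquad u\sim w_p .\tag{2}$$
For $m=1$ we write $I_\alpha(p,q)$ and $r_\alpha(p,q)$. The latter is the rate studied in Ref. [11], up to terms independent of $q$. At $\alpha=1$ it is the rate of Ref. [3],
$$r_1(p,q)=g(c\eta)-g\big(\sqrt{c^2+t^2\eta^2}\big)+g(c).\tag{3}$$
Its threshold $p_*$ solves $c^3=t^2\operatorname{artanh}c$.

We denote by $p_{\rm ind}(\alpha)$ the supremum of the QBERs at which $r_\alpha(p,q)>0$ for some $q$. The analogous supremum over all $m$ and $\mu$ is $p_{\rm cor}(\alpha)$.

### C. Finite-size terms

Put $L=\ln(1/\epsilon)$. For $\alpha\in(1,2]$, Dupuis' leftover-hash lemma [7] makes the key $\epsilon$-secret in trace distance whenever
$$\ell\le\tilde H^\uparrow_\alpha(Y|E)-L/\gamma-\lambda_{\rm EC}+2\ln2 .\tag{4}$$
Here we used that a public message lowers $\tilde H_\alpha^\uparrow$ by at most its length [15]. A tag of length $L$ makes the key $\epsilon$-correct.

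*Ideal reconciliation*, as assumed in Ref. [11], means $\lambda_{\rm EC}=mh(s)+L$. We also consider *finite reconciliation*,
$$\lambda_{\rm EC}=mh(s)+d\ln\frac{1-s}{s}+2L,\qquad d=\sqrt{2m\bar vL}+\tfrac23L,\tag{5}$$
where $\bar v=s(1-s)$ for independent flips and $\bar v=p(1-p)$ for fixed-weight noise.

This length suffices on an honest channel with independent errors of rate $p$. Bernstein's inequality gives $|F\oplus u|\le ms+d$ except with probability $\epsilon$. There are at most $e^{mh(s)}[(1-s)/s]^d$ such strings, so decoding from a two-universal syndrome fails with probability at most $2\epsilon$.

## III. Results

We begin with the von Neumann limit.

**Claim 1.** *For every $p$, $m$ and $\mu$,*
$$r_1(p,\mu)\le\max_q r_1(p,q).$$
*More generally, under the attack with independent bit and phase errors, every stochastic map $Z\mapsto U$ satisfies $I(U;Z\oplus u)-I(U;E)\le m\max_qr_1(p,q)$.*

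Hence $p_{\rm cor}(1)=p_{\rm ind}(1)=p_*$. The gain of Refs. [5,6] requires conditioning on a public message, and no local processing of blocks can reproduce it. The proof in Appendix B also covers unequal bit and phase error rates.

The situation reverses at higher orders. Let
$$p_{\rm g}=\frac12\left(1-\sqrt{\frac{\sqrt5-1}{2}}\right)\simeq10.69\% ,$$
which is the solution of $t=c^2$.

**Claim 2.**

*(a) $p_{\rm cor}(\alpha)>p_{\rm g}$ for $1<\alpha<\infty$, and $p_{\rm cor}(\infty)=p_{\rm g}$.*

*(b) $p_{\rm cor}(\alpha)>p_{\rm ind}(\alpha)$ for every $\alpha\in(1,\infty]$.*

The proof is in Appendix C. The cutoff near $\alpha=1.4$ is therefore specific to independent flips. At $\alpha=\infty$ such flips are useless [11], so $p_{\rm ind}(\infty)\simeq7.58\%$ is the root of $\ln(1+t)+h(p)=\ln2$.

Correlations between two bits already matter. Take $\alpha=2$ and $p=0.09$, where the rate without noise is $-0.003$ bits. If Bob flips both bits of each pair together with probability $1/2$, substitution in Eq. (C1) gives $+0.018$ bits per raw bit.

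We now turn to general attacks. For free parameters $p_0\in(0,1)$ and $q'\in[0,1/2]$, define
$$\tau=\begin{pmatrix}1-p_0&(1-2q')\sqrt{p_0(1-p_0)}\\(1-2q')\sqrt{p_0(1-p_0)}&p_0\end{pmatrix},\qquad b_j=\frac{\langle j|\tau^\alpha|j\rangle^{1/\alpha}}{\langle j|\tau|j\rangle},$$
and let $\varphi=1-(b_1/b_0-1)\,m/n$.

**Claim 3.** *Let $\alpha\in(1,2]$, and let $\mu\le\Lambda\mu_{q'}$ pointwise. If $0<\varphi\le1$, the key is $\epsilon$-secret against general attacks whenever*
$$\ell\le m\ln2-\frac{m\ln b_0+np\ln(1/\varphi)+\ln\Lambda+L}{\gamma}-\lambda_{\rm EC}+2\ln2 .\tag{6}$$
*In particular, if $\tilde p<1/2$ satisfies $\tilde p\ge p+(e^{\gamma I_\alpha(\tilde p,q')}-1)N/n$, it suffices that*
$$\ell\le m\big[\ln2-I_\alpha(\tilde p,q')\big]-\frac{\ln\Lambda+L}{\gamma}-\lambda_{\rm EC}+2\ln2 .\tag{7}$$

The proof is in Appendix D. Equation (6) needs neither an optimization over states nor a de Finetti correction. For independent flips one takes $q'=q$ and $\Lambda=1$. For fixed-weight noise, the standard bound on the probability of a type class gives
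$$\Lambda\le(m+1)\,e^{mD(q\|q')} .\tag{8}$$
Choosing $q'>q$ then credits Bob with more noise in the secrecy term than he pays for in reconciliation.

As an example, take fixed-weight noise with
$$N=10^6,\quad n=2\times10^5,\quad p=0.114,\quad q=0.17,\quad q'=0.172,\quad p_0=0.12,\quad\alpha=1.015,$$
and $\epsilon=10^{-10}/3$. Direct substitution gives $\ln b_0\simeq7.260\times10^{-4}$, $\ln b_1\simeq1.0704\times10^{-2}$ and $\ln\Lambda\le24.9$. Equations (5) and (6) then yield more than $1100$ secret bits.

At this block size, Ref. [11] tolerates $11.04\%$, assuming collective attacks and ideal reconciliation. Much of this particular gain comes from sharper sampling. The next result isolates the effect of correlations. Evaluate $c$ and $t$ at $p_*$, and put
$$a_1=3c-\frac1c+\frac{2c^3}{t^2}\simeq2.879,\qquad a_2=\frac{t^4}{8c^2}-\frac{c^4}{12}\simeq0.0152 .$$

**Claim 4.** *Let $\Delta=p_*-p\to0^+$ with $L/\ln(1/\Delta)\to\infty$. A key of positive length, secure against general attacks, is obtained with*
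$$N=(1+o(1))\,\frac{27a_2W^2}{2a_1^3}\,\frac{L}{\Delta^3},\tag{9}$$
*where $W$ is given by:*

| Noise | Ideal reconciliation | Finite reconciliation |
|---|---|---|
| Independent | $c^2/t$ | $c(c+t)/t$ |
| Fixed-weight | $c^3/t$ | $c/t$ |

*For independent flips, Eq. (9) is also necessary for the right-hand side of Eq. (4) to be positive, even under collective attacks with exactly known QBER.*

The proof is in Appendix E. In this regime the tolerable QBER approaches $p_*$ as $(L/N)^{1/3}$, and general attacks cost nothing at leading order. Fixed-weight noise divides the required block length by $1/c^2\simeq1.77$ with ideal reconciliation, and by $(c+t)^2\simeq1.99$ with finite reconciliation.

## IV. Conclusions

Correlations in trusted noise give no gain in the asymptotic rate of BB84, but they raise the tolerable QBER at every Rényi order above one. Near the threshold, flipping a fixed number of bits almost halves the block length required by the Rényi bound, with security against general attacks.

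Our results concern noise added before the usual reconciliation and hashing. They do not improve the asymptotic thresholds of protocols with structured public syndromes or two-way communication. We have not determined $p_{\rm cor}(\alpha)$ for $1<\alpha<\infty$, nor whether other correlations lower the constant in Eq. (9) further.

## Appendix A: Reduction to the phase-error distribution

We follow the argument of Refs. [5,6]. The state of the key rounds may be subnormalized.

Apply the same random Pauli operator to Alice's and Bob's qubits, and give its description to Eve. This shifts $Z$ by a string she knows, and changes neither $\tilde H_\alpha^\uparrow(Y|E)$ nor $\pi$. The state becomes Bell diagonal, with weights $\lambda(u,e)$ whose marginal is $\pi(e)$, and $Z$ becomes uniform.

At best Eve holds a purification. Given $Z=z$, her state is then
$$\sum_u|u\rangle\langle u|\otimes\mathsf Z^z|v_u\rangle\langle v_u|\mathsf Z^z,\qquad |v_u\rangle=\sum_e\sqrt{\lambda(u,e)}\,|e\rangle .$$
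The channel with Kraus operators $\sum_e\sqrt{\lambda(u|e)}\,|u,e\rangle\langle e|$ produces this state from $\mathsf Z^z|\sqrt\pi\rangle$. It is reversible when $u$ and $e$ are independent.

By data processing, we may thus assume that Eve holds $\mathsf Z^y\rho(\pi,\mu)\mathsf Z^y$ given $Y=y$. By convexity and invariance under $\mathsf Z^y$, the auxiliary state in $\tilde H^\uparrow_\alpha$ can be taken diagonal. This gives Eq. (1).

## Appendix B: Optimality of independent flips at $\alpha=1$

Let $\varrho>0$ be a state of a finite-dimensional system, and let $T$ satisfy $-\varrho\le T\le\varrho$. For $x^2+y^2\le1$ put
$$\omega(x,y)=\tfrac12\big(\mathbb I\otimes\varrho+x\,\mathsf Z\otimes\varrho+y\,\mathsf X\otimes T\big),\qquad\omega_0=\omega(0,0),\qquad\Psi(x,y)=D\big(\omega(x,y)\|\omega_0\big).$$

**Lemma.** *There is a probability measure $\nu$ on $[0,1]$, depending only on $\varrho$ and $T$, such that*
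$$\Psi(0,y)=\int g(y\eta)\,d\nu(\eta),\qquad \Psi(x,y)\ge\int g\big(\sqrt{x^2+y^2\eta^2}\big)\,d\nu(\eta).\tag{B1}$$

The equality is an instance of the layer-cake representation of relative entropy [16]. The inequality is the new ingredient.

*Proof. Step 1: the equality.* Let $A_v=(\varrho+v)^{-1/2}T(\varrho+v)^{-1/2}$. The second differences of $a\ln a$ equal those of $-\int_0^\infty\ln(a+v)\,dv$. Hence
$$\Psi(0,y)=-\frac12\int_0^\infty\operatorname{tr}\ln(1-y^2A_v^2)\,dv=\sum_{k\ge1}\frac{y^{2k}}{2k}\int_0^\infty\operatorname{tr}A_v^{2k}\,dv .$$
By Sylvester's law of inertia, the number of eigenvalues of $|A_v|$ above $\zeta>0$ equals the total number of eigenvalues of $T-\zeta\varrho$ and $-T-\zeta\varrho$ above $\zeta v$. The integral of this number over $v$ is $J(\zeta)/\zeta$, where
$$J(\zeta)=\operatorname{tr}(T-\zeta\varrho)_++\operatorname{tr}(-T-\zeta\varrho)_+ .$$
The function $J$ is convex and vanishes for $\zeta\ge1$. Testing with the spectral projectors of $T$ gives $J(\zeta)\ge J(0)-\zeta$. Thus $J(\zeta)=\int(\eta-\zeta)_+\,d\nu(\eta)$ for a probability measure $\nu$ on $[0,1]$. It follows that
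$$\int_0^\infty\operatorname{tr}A_v^{2k}\,dv=2k\int_0^1\zeta^{2k-2}J(\zeta)\,d\zeta=\frac1{2k-1}\int\eta^{2k}d\nu ,$$
which proves the equality.

*Step 2: a commutator inequality.* Fix $|z|<1$. For $v_1\ge v_2\ge0$, let $R_{ij}$ be the blocks of
$$R=\begin{pmatrix}\varrho+v_1&zT\\zT&\varrho+v_2\end{pmatrix}^{-1}.$$
We claim that
$$\operatorname{tr}\varrho\,[R_{12},R_{21}]\ge0.\tag{B2}$$
Put $\delta=(v_1-v_2)/2$, $P=\varrho+(v_1+v_2)/2+zT$ and $M=P-2zT$. A Hadamard transformation maps $R^{-1}$ to the positive matrix $\left(\begin{smallmatrix}P&\delta\\\delta&M\end{smallmatrix}\right)$, so $M>\delta^2P^{-1}$.

Let $U=(PM-\delta^2)^{-1}$. Then $MU=U^\dagger M$ and $UP=PU^\dagger$, and the inverse of the transformed matrix is
$$\begin{pmatrix}MU&-\delta U^\dagger\\-\delta U&UP\end{pmatrix}.$$
Define the Hermitian operators $S=MU-UP$ and $K=-i(U-U^\dagger)$. Transforming back gives $R_{12}=R_{21}^\dagger=(S-i\delta K)/2$. The relations above also give
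$$[P,MU]=-[M,UP]=i\delta^2K,\qquad[M,MU]=-iMKM,\qquad[P,UP]=iPKP .$$
Since $[\varrho,S]=\tfrac12[P+M,S]$, we find
$$\operatorname{tr}\varrho\,[R_{12},R_{21}]=\frac{i\delta}2\operatorname{tr}\big([\varrho,S]K\big)=\frac\delta4\operatorname{tr}\big(MKMK+PKPK-2\delta^2K^2\big).$$
From $M>\delta^2P^{-1}$ we have $\operatorname{tr}MKMK\ge\delta^4\operatorname{tr}P^{-1}KP^{-1}K$. In an eigenbasis of $P$, with eigenvalues $P_i$, the last trace is therefore at least
$$\sum_{ij}|K_{ij}|^2\Big(P_iP_j+\frac{\delta^4}{P_iP_j}-2\delta^2\Big)\ge0 .$$

*Step 3: Green's theorem.* Put $f_j=\operatorname{tr}\varrho\,[R_{jj}-(\varrho+v_j)^{-1}]$. Differentiating the resolvent gives
$$\partial_{v_1}f_2-\partial_{v_2}f_1=\operatorname{tr}\varrho\,[R_{12},R_{21}]\ge0 .$$
In any closed sector away from the axes, $f_j=O(|v|^{-3})$ at infinity. By Green's theorem, the integral of $f_1dv_1+f_2dv_2$ along a ray $v_1/v_2=\text{const}\ge1$ is at least its integral along the diagonal.

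Let $x^2+y^2<1$ and $z=y/\sqrt{1-x^2}$. Conjugation by $\mathsf X$ reverses the sign of $x$, so we may assume $k_1:=(1+x)/2\le k_2:=(1-x)/2$. The resolvent formula for the logarithm gives
$$\operatorname{tr}\omega_0\big[\ln\omega(x,0)-\ln\omega(x,y)\big]=\frac12\int_0^\infty\sum_{j=1}^2\frac1{k_j}f_j\Big(\frac v{k_1},\frac v{k_2}\Big)dv .$$
This is half the integral along such a ray. Half the integral along the diagonal is $D(\omega_0\|\omega(0,z))$. Adding $D(\omega_0\|\omega(x,0))=-\frac12\ln(1-x^2)$, we obtain
$$D\big(\omega_0\|\omega(x,y)\big)\ge-\tfrac12\ln(1-x^2)+D\big(\omega_0\|\omega(0,z)\big).\tag{B3}$$

*Step 4: integration.* For $\Phi(\lambda)=\Psi(\lambda x,\lambda y)$ and $0<\lambda<1$, differentiation gives
$$\lambda\Phi'-\Phi=D\big(\omega_0\|\omega(\lambda x,\lambda y)\big).$$
The scalar counterpart is $ag'(a)-g(a)=-\frac12\ln(1-a^2)$. Step 1 therefore implies $D(\omega_0\|\omega(0,z))=-\frac12\int\ln(1-z^2\eta^2)\,d\nu$. Inserting this in Eq. (B3),
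$$\Big(\frac\Phi\lambda\Big)'\ge-\frac1{2\lambda^2}\int\ln\big[1-\lambda^2(x^2+y^2\eta^2)\big]d\nu=\frac{d}{d\lambda}\int\frac{g\big(\lambda\sqrt{x^2+y^2\eta^2}\big)}{\lambda}\,d\nu .$$
Both differentiated quantities vanish as $\lambda\to0$. Integrating up to $\lambda=1$ proves the lemma. ∎

**Proof of Claim 1.** We telescope as in the Csiszár–Körner identity [17]. Draw $F\sim\mu$. Let $\Omega_i$ be the state whose first $i$ positions carry the classical bits $F_j\oplus u_j$, and whose other positions carry the qubits $\mathsf Z^{F_j}|\sqrt{w_p}\rangle$. Put
$$D_i=D\big(\Omega_i\,\|\,(\mathbb I/2)^{\otimes i}\otimes w_p^{\otimes(m-i)}\big),$$
where $w_p$ now refers to one position. Then $m\,r_1(p,\mu)=D_m-D_0$.

The states $\Omega_{i-1}$ and $\Omega_i$ agree outside position $i$. Let $(\varrho\pm T)/2$ be the unnormalized states of those other positions for $F_i=0,1$, restricted to the support of $\varrho$. Then $\Omega_{i-1}=\omega(c,t)$, while $\Omega_i$ equals $\omega(0,c)$ up to a Hadamard gate. The chain rule for relative entropy and Eq. (B1) give
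$$D_i-D_{i-1}=\Psi(0,c)-\Psi(c,t)+g(c)\le\int\Big[g(c\eta)-g\big(\sqrt{c^2+t^2\eta^2}\big)+g(c)\Big]d\nu .$$
By Eq. (3), this is at most $\max_qr_1(p,q)$. Summing over $i$ proves the first statement.

For a stochastic map, apply this bound to the law of $Z$ given $U$. Since $Z$ is uniform, the averages of $D_m$ and $D_0$ over $U$ are $I(U;Z\oplus u)$ and $I(U;E)$. For unequal error rates, only the $c$ in $\Psi(0,c)$ and $g(c\eta)$ changes. ∎

## Appendix C: Advantage of correlated noise for $\alpha>1$

If $F$ is uniform on a linear code $C$, then $\rho(w_p,\mu)$ is a direct sum of rank-one blocks, one for each coset $\mathcal C$ of $C^\perp$. Minimizing over $\sigma$ by Hölder's inequality, first within the blocks and then over their weights, gives
$$G_\alpha(w_p,\mu)=\sum_{\mathcal C}\Big(\sum_{e\in\mathcal C}w_p(e)^\beta\Big)^{1/\beta}.\tag{C1}$$
For fixed $\mu$, a positive rate remains positive under a small increase of $p$, because $G_\alpha$ is an infimum of continuous functions.

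**Proof of Claim 2(a).** Let $C$ be the even-weight code. Only the parity of $F\oplus u$ is biased, so
$$m\ln2-H(F\oplus u)=g(c^m)\ge c^{2m}/2 .$$
The cosets of $C^\perp$ are pairs of complementary strings, and the geometric mean of their two probabilities is $(t/2)^m$. Using $(1+x)^{1/\beta}\le1+3x$ on $[0,1]$ in Eq. (C1), we get
$$\gamma I_\alpha\le G_\alpha-1\le\frac32\,t^m\;\mathbb E\Big[\Big(\frac p{1-p}\Big)^{(\beta-1/2)\,|m-2|e||}\Big],$$
with $e$ uniform. The expectation is at most one. It tends to zero as $m\to\infty$ when $\beta>1/2$, that is, when $\alpha<\infty$. Hence the rate is positive for large $m$ if $t<c^2$, and also if $t=c^2$ and $\alpha<\infty$. This proves both lower bounds.

For the converse, let $\alpha=\infty$ and $t\ge c^2$. By measuring $\mathsf X$, Eve obtains $Z$ with independent errors of rate $(1-t)/2$. She can degrade this to $Z\oplus u\oplus u'$, with independent $u,u'\sim w_p$. Let $F'$ be an independent copy of $F$. Her probability of guessing $Y$ is at least
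$$\max_y\Pr[F\oplus u\oplus u'=y]\ge\Pr[F\oplus u=F'\oplus u']\ge e^{-H(F\oplus u)} .$$
The last step holds because the collision entropy is at most the Shannon entropy. Thus $r_\infty(p,\mu)\le0$ for every $\mu$. ∎

**Regularity at small $\eta$.** For finite $\alpha$, $I_\alpha(p,q)$ is the minimum of $\tilde D_\alpha(\rho\|\sigma)$ over diagonal qubit states. At $\eta=0$ the minimum is unique and nondegenerate, at $\sigma=w_p$. By the implicit function theorem, $I_\alpha$ is jointly analytic in $(p,\eta,\alpha)$ near $\eta=0$, including at $\alpha=1$. It is even in $\eta$, so
$$I_\alpha=\kappa\eta^2/2+O(\eta^4),\qquad\kappa=\kappa(p,\alpha)\ge0 .$$
In particular, $r_\alpha(p,q)/\eta^2$ extends continuously to $\eta\in[0,1]$.

**Proof of Claim 2(b).** Part (a) covers $\alpha=\infty$, and any finite $\alpha$ with $p_{\rm ind}(\alpha)\le p_{\rm g}$. In the remaining cases set $p=p_{\rm ind}(\alpha)\in(p_{\rm g},p_*]$. By compactness, $r_\alpha(p,q)/\eta^2\ge0$ at some $\eta_0\in[0,1]$. It suffices to find a noise with positive rate at this $p$.

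For fixed-weight noise, subadditivity gives $H(F\oplus u)\le mh(s)$. With Eq. (8) and a product $\sigma$, this yields
$$\liminf_{m\to\infty}r_\alpha\ge g(c\eta)-I_\alpha(p,q')-D(q\|q')/\gamma .\tag{C2}$$
Write $\eta'=1-2q'$.

*Case $0<\eta_0<1$.* Take $\eta=\eta_0$. The sandwiched trace functional is jointly convex [15], so $e^{(\alpha-1)I_\alpha}$ is convex in $\eta'$. It equals one at $\eta'=0$ and exceeds one at $\eta_0$. Lowering $\eta'$ from $\eta_0$ therefore reduces $I_\alpha$ at least linearly, while $D(q\|q')$ grows quadratically. So the right-hand side of Eq. (C2) becomes positive.

*Case $\eta_0=0$.* Here $\kappa\le c^2$. With $\eta'=\eta/(1+\gamma\kappa)$, the right-hand side of Eq. (C2) is
$$\frac{\eta^2}2\Big(c^2-\frac\kappa{1+\gamma\kappa}\Big)+O(\eta^4),$$
which is positive for small $\eta$.

*Case $\eta_0=1$.* Here $r_\alpha(p,0)\ge0$. Take $C=\{0^m,1^m\}$ with $m$ even, and put $\xi=\tanh(\beta\operatorname{artanh}c)<c$. The cosets are the even and the odd strings, and Eq. (C1) gives
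$$G_\alpha=e^{m\gamma I_\alpha(p,0)}\Big[\Big(\frac{1+\xi^m}2\Big)^{1/\beta}+\Big(\frac{1-\xi^m}2\Big)^{1/\beta}\Big].$$
Hence $I_\alpha(p,\mu)=mI_\alpha(p,0)-\ln2+O(\xi^{2m})$. Also $H(F\oplus u)=mh(p)+\ln2-H(F|F\oplus u)$.

When $|u|=m/2$, the string $F\oplus u$ leaves $F$ uniform. This event has probability at least $t^m/(m+1)$. Therefore
$$m\,r_\alpha(p,\mu)\ge m\,r_\alpha(p,0)+\frac{t^m\ln2}{m+1}-O(\xi^{2m}),$$
which is positive for large $m$ because $t>c^2>\xi^2$. ∎

## Appendix D: Security against general attacks

**Proof of Claim 3.** We first show that every subnormalized $\pi$ satisfies
$$G_\alpha(\pi,\mu_{q'})\le\sum_e\pi(e)\,b(e),\qquad b(e)=b_0^{m-|e|}b_1^{|e|}.\tag{D1}$$
For diagonal $\sigma$, let $\Gamma$ be the diagonal matrix with entries $\pi(e)\sigma(e)^{-\gamma}/w_{p_0}(e)$. Then
$$\sigma^{-\gamma/2}\rho(\pi,\mu_{q'})\,\sigma^{-\gamma/2}=\Gamma^{1/2}\tau^{\otimes m}\Gamma^{1/2}.$$
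The Araki–Lieb–Thirring inequality [18] gives
$$\operatorname{tr}\big(\Gamma^{1/2}\tau^{\otimes m}\Gamma^{1/2}\big)^\alpha\le\operatorname{tr}\big[\Gamma^\alpha(\tau^\alpha)^{\otimes m}\big]=\sum_e\big[\pi(e)b(e)\big]^\alpha\sigma(e)^{1-\alpha}.$$
Choosing $\sigma\propto\pi b$ proves Eq. (D1).

Now restrict the state to the event that the test passes, and give Eve the test positions and outcomes. Then $\pi(e)=\Pr[e,\ x\le np]$, where $x$ counts the test errors. Put $\theta=b_1/b_0$. Since $\varphi\le1$,
$$\sum_e\pi(e)b(e)\le b_0^m\,\varphi^{-np}\,\mathbb E\big[\theta^{|e|}\varphi^{x}\big].$$
The phase-error pattern on all $N$ pairs is independent of the test set. Given its weight $k$, the expectation is the normalized $k$th elementary symmetric polynomial of $m$ copies of $\theta$ and $n$ copies of $\varphi$. By Maclaurin's inequality it is at most $[(m\theta+n\varphi)/N]^k=1$.

Since $\rho(\pi,\mu)\le\Lambda\rho(\pi,\mu_{q'})$, we conclude that
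$$G_\alpha(\pi,\mu)\le\Lambda\,b_0^m\,\varphi^{-np}.$$
The leftover-hash bound is homogeneous, so it applies to this subnormalized state. Restricting further to successful verification can only decrease the norms involved. Equations (1) and (4) now give Eq. (6).

For Eq. (7), let $\sigma$ be the optimal one-round state at $(\tilde p,q')$, and put $G=e^{\gamma I_\alpha(\tilde p,q')}$. Choose $p_0$ so that $\tau\propto\sigma^{-\gamma/2}\rho\,\sigma^{-\gamma/2}$. Stationarity in $\sigma$ gives $\langle j|\tau^\alpha|j\rangle\propto\sigma_j$. Hence $b_j=G\sigma_j/w_{\tilde p}(j)$, and
$$(1-\tilde p)b_0+\tilde p\,b_1=G .$$
At phase-error rate $1/2$ Eve's states are orthogonal. Data processing and Eq. (D1) therefore give $G\le G_\alpha(w_{1/2},\mu_{q'})\le(b_0+b_1)/2$. This shows that $\vartheta:=\theta-1\ge0$.

Jensen's inequality gives $b_0\ge1$. Since $b_0(1+\tilde p\vartheta)=G$, we get $\tilde p\vartheta\le G-1$. The hypothesis on $\tilde p$ then implies $p(1+\tilde p\vartheta)\le\tilde p\varphi$, so $\varphi>0$ and
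$$m\ln b_0+np\ln\frac1\varphi\le m\ln G-\frac{m\tilde p\vartheta}{1+\tilde p\vartheta}+\frac{mp\vartheta}\varphi\le m\ln G .$$
Thus Eq. (7) implies Eq. (6). ∎

## Appendix E: Block length near the threshold

**Proof of Claim 4.** Put $K=t^2\operatorname{artanh}(c)/c$. Expanding Eq. (3) gives
$$r_1=\frac{c^2-K}2\,\eta^2-\Big[\frac{t^2(1-K)}{8c^2}-\frac{c^4}{12}\Big]\eta^4+O(\eta^6).$$
At $p_*$ we have $K=c^2$ and the bracket equals $a_2$. Moreover, $(c^2-K)/2=a_1\Delta+O(\Delta^2)$.

At $\alpha=1$ the optimal $\sigma$ is $w_p$, and $\partial_\alpha\tilde D_\alpha$ is half the relative-entropy variance [15]. Since $\ln\rho-\ln w_p=(\eta K/t)\,\mathsf X+O(\eta^2)$, this variance is $\eta^2K^2/t^2+O(\eta^4)$. The analyticity noted in Appendix C now yields
$$r_\alpha(p,q)=\eta^2\Big[a_1\Delta-a_2\eta^2-\tfrac12\gamma V+O\big((\Delta+\eta^2+\gamma)^2\big)\Big],\qquad V=\frac{c^4}{t^2}.\tag{E1}$$

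For fixed-weight noise choose $\eta'=\eta(1-\gamma c^2)$. To leading order this lowers $I_\alpha$ by $\gamma c^4\eta^2$ and costs $D(q\|q')/\gamma=\gamma c^4\eta^2/2$. So the right-hand side of Eq. (C2) has the expansion (E1), with $V$ replaced by $V-c^4=c^6/t^2$.

Next, $\ln[(1-s)/s]=2c\eta+O(\eta^3)$. The square-root term in Eq. (5) is therefore $(1+o(1))\,B\eta\sqrt{2mL}$, with $B=c$ for independent flips and $B=ct$ for fixed-weight noise. For ideal reconciliation set $B=0$. In all four cases, the tabulated constant is $W=\sqrt V+B$.

*Sufficiency.* Take $N=\Theta(L/\Delta^3)$ and
$$n=\lceil N\sqrt\Delta\,\rceil,\qquad\eta^2=\frac{a_1\Delta}{3a_2},\qquad\gamma=\frac1\eta\sqrt{\frac{2L}{mV}}=\Theta(\Delta).$$
Rounding $qm$ to an integer has a negligible effect. Since $\gamma I_\alpha=O(\Delta^2)$, Eq. (7) applies with $\tilde p=p+O(\Delta^{3/2})$. Also $\ln(m+1)=o(L)$ and $L/m=O(\Delta^3)$. The achievable length therefore satisfies
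$$\frac\ell m=\eta\Big[a_1\Delta\eta-a_2\eta^3-W\sqrt{2L/m}\Big]+o(\Delta^2).\tag{E2}$$
This is positive once $m$ exceeds $27a_2W^2L/(2a_1^3\Delta^3)$ by any fixed factor greater than one. Since $m/N\to1$, Eq. (9) follows.

Raising the acceptance threshold by $O(\sqrt{L/n})=o(\Delta)$ makes honest aborts at the test less likely than $\epsilon$, without changing Eq. (E2).

*Necessity for independent flips.* The logarithmic integral of Appendix B, Step 1, gives
$$I_1(p,q)=\sum_{k\ge1}\frac{\eta^{2k}}k\int_0^\infty\Big[\Big(1+\frac vp\Big)\Big(1+\frac v{1-p}\Big)\Big]^{-k}dv .$$
The bracket is at most $(1+2v/t^2)^2$, so the $k$th coefficient is at least $t^2/[2k(2k-1)]$. At $p_*$ we have $t^2>c^4$. For every $k\ge2$, this coefficient thus exceeds the corresponding one of $g(c\eta)$. Hence $r_1(p_*,q)<0$ for all $\eta\in(0,1]$.

Suppose that the right-hand side of Eq. (4) is positive along a sequence with $\Delta\to0$. Then $r_1\ge r_\alpha>0$, which forces $\eta\to0$. Equation (E1) and the monotonicity of $I_\alpha$ in $\alpha$ then force $\gamma\to0$. So, up to factors $1+o(1)$ in each term,
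$$a_1\Delta\eta^2-a_2\eta^4>\frac{\gamma V\eta^2}2+\frac L{\gamma m}+B\eta\sqrt{\frac{2L}m}\ge W\eta\sqrt{\frac{2L}m}.$$
The maximum of $a_1\Delta\eta-a_2\eta^3$ over $\eta\ge0$ is $[4a_1^3\Delta^3/(27a_2)]^{1/2}$. This gives the lower bound (9) on $m$, and hence on $N$. ∎
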